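# Cubic magnetization relaxation and divergent viscosity in a Bose ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that long-wavelength spin waves in a three-dimensional Bose ferromagnet are damped at third order in the wave number $k$, rather than at the accepted fourth order. The cause is the geometric coupling of the magnetization to thermal shear flow of the normal component. Starting from two-fluid equations for arbitrary spin, we obtain the rate in closed form in both the normal and the superfluid ferromagnet. Spin waves in turn make the shear viscosity diverge. We determine the asymptotics of the resulting self-consistent problem and find that the divergence is slower than any power of $1/k$, so that the damping exponent is exactly three. The product of the spin-wave and shear decay rates is fixed by thermodynamics alone. We evaluate it for a spin-1/2 gas in Bogoliubov theory.

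*Introduction.*—Thermal fluctuations can overturn the predictions of linear hydrodynamics. Examples are the long-time tails of simple liquids [1], the $k^3$ relaxation of concentration at the critical point of a binary mixture [2,3], and the divergent transport coefficients of smectics and helimagnets [4,5].

In solid ferromagnets with isotropic exchange, fluctuations are less disruptive. Hydrodynamics gives spin waves a damping proportional to $k^4$ [6], and magnon collisions add only logarithmic factors [7]. The same law follows from transverse spin diffusion in metals [8] and from recent effective field theories [9]. Currents driven by geometric forces are known to damp the dynamics of magnetic textures [10,11], but in a metal these currents are limited by the resistivity.

In an atomic gas, momentum is conserved and only viscosity opposes a circulating current. The hydrodynamics of ferromagnetic condensates is well established at zero temperature [12], and multifluid equations exist for the spin-1 gas [13]. Armaitis, Stoof and Duine [14] combined geometric forces, a normal component and magnetization relaxation in one theory. For spin 1/2, and without energy conservation, they again found quartic damping. They left its coefficient in the superfluid phase open.

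These derivations of the quartic law either linearize the equations or omit the conserved momentum. In this Letter we show that the law fails when the nonlinear coupling to momentum is kept. The coupling is of the type introduced by Kawasaki [2] for a critical fluid. Here it acts throughout the ordered phases, because the transverse spin correlations are always long ranged. Spin precession then changes the feedback on the viscosity, and the anomalous exponent of the critical fluid [3] does not arise. Our main results are Eqs. (12) and (17)–(20).

*Hydrodynamic equations.*—We consider bosons of mass $m$ and spin $F$ with short-range interactions that are invariant under spin rotations. The temperature is nonzero and away from the critical points. The variables are the mass density $\rho=\rho_s+\rho_n$, the entropy density $s$, the momentum density $\mathbf g=\rho_s\mathbf v_s+\rho_n\mathbf v_n$, and the spin density $M\Omega$, where $\Omega$ is a unit vector in spin space. The condensate has spin projection $F$ along $\Omega$. The normal ferromagnet is the case $\rho_s=0$.

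Let $\kappa=\hbar F/m$, and let $f_{\mu\nu}=\Omega\cdot(\partial_\mu\Omega\times\partial_\nu\Omega)$ be the geometric field strength. The reversible equations are

$$\partial_t\rho+\nabla\cdot\mathbf g=0,\qquad \partial_ts+\nabla\cdot(s\mathbf v_n)=0,\tag{1}$$

$$\partial_t(M\Omega)+\partial_i\,(j_i\Omega-J\,\Omega\times\partial_i\Omega)=0,\tag{2}$$

$$\partial_tg_i+\partial_l\,(\rho_sv_{si}v_{sl}+\rho_nv_{ni}v_{nl}+\mathcal P\delta_{il}+J\,\partial_i\Omega\cdot\partial_l\Omega)=0.\tag{3}$$

In the superfluid they are supplemented by the Josephson and Mermin-Ho relations

$$\partial_tv_{si}+\partial_i(\mu+\kappa h+v_s^2/2)=\kappa f_{ti},\qquad \partial_iv_{sl}-\partial_lv_{si}=\kappa f_{il}.\tag{4}$$

Here $J$ is the spin stiffness, $\mathcal P$ is the pressure, and $\mu$ and $h$ are conjugate to $\rho$ and $M$. Energy conservation (Appendix A) fixes the longitudinal spin current:

$$\mathbf j=M_s\mathbf v_s+M_n\mathbf v_n,\qquad M_s=\kappa\rho_s,\qquad M_n=M-M_s.\tag{5}$$

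The superfluid is thus fully polarized, as in the $A_1$ phase of $^3$He [15], whereas Ref. [14] assigns the same polarization to both components. Dissipation adds viscosity, heat conduction, and longitudinal and transverse spin diffusion, each with its thermal noise.

We need the force on the normal fluid in incompressible flow. Equation (2) implies $-J\nabla^2\Omega\cdot\partial_i\Omega=Mf_{ti}+j_lf_{li}$. We insert this in Eq. (3), add the shear viscosity $\eta$, and subtract the superfluid acceleration given by Eq. (4). Up to a gradient and the noise, this leaves

$$\rho_n(\partial_t+\mathbf v_n\cdot\nabla)v_{ni}=\eta\nabla^2v_{ni}+M_n(f_{ti}+v_{nl}f_{li}).\tag{6}$$

The coupling between texture and viscous flow is therefore set by the thermodynamic ratio

$$\lambda=M_n/M,$$

which equals one in the normal ferromagnet.

*Collective modes.*—We first linearize. The density $Q=\kappa\rho-M$ moves with $\mathbf v_n$, as the entropy does, so $Q/s$ is constant in a sound wave. The longitudinal equations then reduce to Landau's [16], with the temperature replaced by $\Theta=T-hQ/s$. The velocities of first and second sound obey

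$$c^4-c^2\left[(\partial\mathcal P/\partial\rho)_{\bar s}+\tilde c^2\right]+\tilde c^2(\partial\mathcal P/\partial\rho)_\Theta=0,\tag{7}$$

where $\bar s=s/\rho$ and $\tilde c^2=(\rho_s/\rho_n)\bar s^2(\partial\Theta/\partial\bar s)_\rho$. All derivatives are taken at fixed $Q/s$.

Shear modes decay at the rate $\Gamma^{\rm sh}_k=\eta k^2/\rho_n$. Spin waves have frequency $\omega_k=Dk^2$, with $D=J/M$, and transverse spin diffusion damps them at a rate $\gamma k^4$ [14]. At the linear level these two kinds of modes are independent.

*Spin-wave damping by shear flow.*—Let $b=\sqrt{M/2\hbar}\,(\Omega_x+i\Omega_y)$ be the magnon field and $\mathbf G=\hbar\,{\rm Im}\,b^*\nabla b$ its momentum density. To second order in $b$, we have $Mf_{ti}=\partial_tG_i$ up to a gradient. With $\mathbf v$ the divergence-free part of $\mathbf v_n$, Eqs. (2) and (6) give

$$\partial_tb+\lambda\mathbf v\cdot\nabla b=iD\nabla^2b,\qquad \rho_n\partial_t\mathbf v=\eta\nabla^2\mathbf v+\lambda\,\partial_t\mathbf G^\perp+\text{noise}.\tag{8}$$

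The omitted terms are estimated below. In equilibrium the long-wavelength magnon occupation is $N_p=k_BT/\hbar\omega_p$. Each transverse component of $\mathbf v_{\mathbf q}$ has the time correlation $(k_BT/\rho_n)e^{-\eta q^2|t|/\rho_n}$.

A weak spin wave obeys $\partial_tb_{\mathbf k}=-(i\omega_k+\Sigma_k)b_{\mathbf k}$. Put $\mathbf p=\mathbf k-\mathbf q$ and $\nu=\omega_k-\omega_p$, and let $\mathbf k_\perp$ be the part of $\mathbf k$ normal to $\mathbf q$. Two processes contribute to $\Sigma_k$ at order $\lambda^2$.

In the first, the random flow scatters the wave to $\mathbf p$ and back. Integrating the velocity correlation over time gives $\lambda^2k_\perp^2k_BT/(\eta q^2-i\rho_n\nu)$. In the second, the wave beats with a thermal magnon and drives the flow

$$\mathbf v_{\mathbf q}=\frac{-i\nu\lambda\hbar\,\mathbf k_\perp b^*_{\mathbf p}b_{\mathbf k}}{\eta q^2-i\rho_n\nu},$$

which advects that magnon into the state $\mathbf k$. With $\int_{\mathbf q}=\int d^3q/(2\pi)^3$, the sum is

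$$\Sigma_k=\lambda^2\int_{\mathbf q}k_\perp^2\,\frac{k_BT+\hbar\nu N_p}{\eta q^2-i\rho_n\nu}
=\lambda^2k_BT\int_{\mathbf q}\frac{k^2}{p^2}\,\frac{k_\perp^2}{\eta q^2-i\rho_n\nu}.\tag{9}$$

Each process alone contains a cutoff-dependent term of order $k^2$. These terms cancel, and the remaining integral is dominated by $q\sim k$.

For constant $\eta$ we write $\Sigma_k=\lambda^2k_BTk^3I(r)/\eta$, with $r=\rho_nD/\eta$. Let $x=q/k$, and let $\theta$ be the angle between $\mathbf q$ and $\mathbf k$. The symmetry $(x,\cos\theta)\to(-x,-\cos\theta)$ gives

$$I=\frac1{4\pi^2}\int_0^{\pi/2}\!d\theta\,\sin^3\theta\int_{-\infty}^\infty\frac{x\,dx}{(1-2x\cos\theta+x^2)\,[(1+ir)x-2ir\cos\theta]}.\tag{10}$$

The only pole in the lower half plane is $x=e^{-i\theta}$, so

$$I=\frac1{4\pi}\int_0^{\pi/2}\frac{\sin^2\theta\,d\theta}{1-ire^{2i\theta}}.\tag{11}$$

The real part of $(1-ire^{2i\theta})^{-1}$ is invariant under $\theta\to\pi/2-\theta$. In ${\rm Re}\,I$ we may therefore replace $\sin^2\theta$ by $1/2$. The antiderivative $\theta+\frac i2\ln(1-ire^{2i\theta})$ then yields the damping rate

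$$\boxed{\;{\rm Re}\,\Sigma_k=\left(\frac{M_n}{M}\right)^2\frac{k_BT\,k^3}{8\pi\eta}\,\arctan\frac{\eta}{\rho_nD}\;}\tag{12}$$

This exceeds $\gamma k^4$ at small $k$ whenever $M_n\ne0$. For $\lambda=1$ and $D\to0$ it reduces to Kawasaki's rate $k_BTk^3/16\eta$ for a critical mixture [2].

*Shear viscosity and asymptotic damping law.*—Equation (12) does not yet settle the exponent. Magnons carry stress, and contribute about $k_BT\int_{\mathbf p}\Gamma_p^{-1}$ to the viscosity, where $\Gamma_p$ is their total damping rate. This integral diverges for both quartic and cubic damping. The viscosity must thus depend on wave number and be found together with $\Gamma_p$.

Since $\Gamma_p\ll\omega_p$, the magnons obey a kinetic equation. The loss rate from Eq. (9) and the gain from scattering by the random flow give the collision term

$$\int_{\mathbf p'}W\left[N_{\mathbf p'}-N_{\mathbf p}+\frac{\hbar(\omega_{p'}-\omega_p)}{k_BT}N_{\mathbf p}N_{\mathbf p'}\right],$$

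where, with $q=|\mathbf p-\mathbf p'|$,

$$W=\frac{2\lambda^2k_BT\,\eta(q)\,|\mathbf p\times\mathbf p'|^2}{\eta(q)^2q^4+\rho_n^2D^2(p^2-p'^2)^2}.\tag{13}$$

We keep magnons below a hydrodynamic cutoff $\Lambda$. Shorter wavelengths supply a bare viscosity $\eta_0>0$ and the quartic coefficient $\gamma>0$. For $\delta N=k_BT\phi/\hbar\omega_p^2$, collisions give $\partial_t\phi=-L\phi$, where

$$L\phi=2\gamma p^4\phi_{\mathbf p}+\int_{\mathbf p'}W\frac{p^2}{p'^2}(\phi_{\mathbf p}-\phi_{\mathbf p'}),\qquad
\Gamma_p=\gamma p^4+\frac12\int_{\mathbf p'}W\frac{p^2}{p'^2}.\tag{14}$$

The operator $L$ is positive in the inner product $\langle\phi,\psi\rangle=\int_{\mathbf p}\phi^*\psi/p^4$.

Now impose a steady flow $v_y\propto e^{ikx}$. A magnon has the local frequency $\tilde\omega=\omega_p+\mathbf p\cdot\mathbf j/M$, and collisions drive its occupation towards $k_BT/[\hbar(\tilde\omega-\mathbf p\cdot\mathbf v)]$. Free streaming conserves $\tilde\omega$. The deviation from this local equilibrium therefore obeys

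$$(L+2iDkp_x)\phi=-2D\sigma\,\partial_xv_y,\qquad\sigma=p_xp_y.$$

The magnon shear stress in Eq. (3) is $2\hbar D\int_{\mathbf p}\sigma\,\delta N$. Hence

$$\eta(k)=\eta_0+4k_BT\,\langle\sigma,(L+2iDkp_x)^{-1}\sigma\rangle.\tag{15}$$

Equations (13)–(15) form a closed set.

Only magnons that collide before crossing a wavelength of the flow contribute appreciably to Eq. (15). These have $p>p_*$, where $\Gamma_{p_*}\sim Dkp_*$. If $\eta\propto k^{-\alpha}$, then $\Gamma_p\propto p^{3+\alpha}$ and $p_*\propto k^{1/(2+\alpha)}$, and Eq. (15) returns the exponent $\alpha/(2+\alpha)$. Self-consistency thus points to $\alpha=0$. In a critical mixture, by contrast, the order parameter does not propagate, $p_*\sim k$, and a nonzero exponent survives [3].

To find the amplitude we apply $L$ to $\sigma/p^3$, for constant $\eta$ and $r\to0$, omitting $\gamma$ and the cutoff. Let $\chi$ be the angle between $\mathbf p$ and $\mathbf p'$, let $x=p'/p$, and let $\Delta=1-2x\cos\chi+x^2$. The loss and gain terms involve, respectively,

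$$\int_0^\infty\frac{x^2dx}{\Delta^2}=\frac{\pi-\chi+\sin\chi\cos\chi}{2\sin^3\chi},\qquad
\int_0^\infty\frac{x\,dx}{\Delta^2}=\frac{\sin\chi+(\pi-\chi)\cos\chi}{2\sin^3\chi}.$$

We integrate these over $\chi$ with the weights $\sin^3\chi$ and $\sin^3\chi\,P_2(\cos\chi)$, where $P_2$ is the Legendre polynomial. The results are $\pi^2/4$ and $2/3$, so that

$$L\,\frac{\sigma}{p^3}=\frac{\lambda^2k_BT}{8\eta}\left(1-\frac8{3\pi^2}\right)\sigma.\tag{16}$$

In Appendix B we prove, without a scaling ansatz, that for $\lambda\neq0$ every solution of Eqs. (13)–(15) satisfies

$$\Gamma_k\simeq\frac{\lambda^2k_BT\,k^3}{16\,\eta(k)},\tag{17}$$

$$\eta(k)\simeq\frac{16}{(15\pi^2-40)\lambda^2}\int_{\sqrt{k\Lambda}}^{\Lambda}\eta(p)\,\frac{dp}p,\tag{18}$$

$$\ln\frac{\eta(k)}{\eta_0}\simeq\frac{[\ln\ln(\Lambda/k)]^2}{2\ln2}.\tag{19}$$

Here $\simeq$ means that the ratio tends to one as $k\to0$. In the variable $u=\ln(\Lambda/k)$, Eq. (18) is an integrated form of the pantograph equation $y'(u)\propto y(u/2)$, for which growth of the type (19) is known [17].

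The viscosity diverges faster than any power of $\ln(1/k)$, but more slowly than any power of $1/k$. Consequently $\ln\Gamma_k/\ln k\to3$. Moreover, the viscosity cancels between Eq. (17) and the shear decay rate:

$$\boxed{\;\Gamma_k\,\Gamma_k^{\rm sh}\simeq\left(\frac{M_n}{M}\right)^2\frac{k_BT}{16\rho_n}\,k^5\;}\tag{20}$$

*Higher-order corrections.*—To estimate the omitted terms, we scale lengths as $1/k$ and times as $1/k^2$. Equipartition gives $\delta\Omega\sim k^{1/2}$, while $\mathbf v$ and the thermodynamic densities fluctuate as $k^{3/2}$. By Eq. (4), the transverse part of $\mathbf v_s$ is of order $k^2$. Diffusive currents and their noise are of order $k^{5/2}$, and so are the longitudinal velocities, which are fixed by continuity at these frequencies.

Relative to the precession term, advection by $\mathbf v$ is then of order $k^{1/2}$. Magnon interactions, including advection by $\mathbf v_s$, are of order $k$, and the other couplings are smaller still. The nonlinear terms of Eq. (6) are also of relative order $k^{1/2}$, so each further loop costs a factor $k$. A long-wavelength magnon is too slow to emit or absorb a single sound quantum.

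This counting can fail when two modes with $p\gg k$ have nearly cancelling frequencies. For magnon pairs, Eq. (15) resums the contribution to the stress. The pairs also couple to a soft magnon through their current, whose spectrum is proportional to

$$\int_{\mathbf p}p^{-2}\,{\rm Re}\,(2\Gamma_p+2iD\mathbf k\cdot\mathbf p)^{-1}\sim k^{-1}\ln(1/k).$$

This is small compared with the shear spectrum $1/\eta k^2$, and produces the $k^4\ln^2k$ damping known from solids [7]. Magnons with $p<p_*$ do not follow the flow, which changes $\lambda$ and $\rho_n$ by terms of order $p_*\sim k^{1/2}$. Pairs of sound modes change $\eta$ by at most a term of order $k^{1/2}$ [18].

Finally, the steady viscosity may be used in Eq. (13), because frequencies of order $k^2$ are small compared with $\Gamma_{p_*}\sim k^{3/2}$. The shear modes remain in local equilibrium because $\Gamma_p^{\rm sh}\gg\Gamma_p$. Corrections to Eqs. (13)–(15) are therefore of relative order $k^{1/2}$, up to factors that vary more slowly than any power.

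*Microscopic theory.*—It remains to check that $\lambda\ne0$ in the superfluid. We use Bogoliubov theory for a spin-1/2 gas with a spin-independent scattering length $a$, density $n$ and condensate density $n_c$. As in Ref. [14], the minority atoms have energy $\varepsilon_k=\hbar^2k^2/2m$ and density $n_\downarrow=\zeta(3/2)(mk_BT/2\pi\hbar^2)^{3/2}$. The majority excitations have energy $E_k=\sqrt{\varepsilon_k(\varepsilon_k+2Un_c)}$, with $U=4\pi\hbar^2a/m$.

With $N_B$ the Bose function, Landau's formula gives

$$\rho_n=m(n_\downarrow+n_{\rm ph}),\qquad n_{\rm ph}=-\frac23\int_{\mathbf k}\varepsilon_kN_B'(E_k).$$

Since $M=\hbar(n/2-n_\downarrow)$, Eq. (5) leads to

$$\lambda=-\frac{n_\downarrow-n_{\rm ph}}{n-2n_\downarrow}.\tag{21}$$

Replacing $E_k$ by $\varepsilon_k$ turns $n_{\rm ph}$ into $n_\downarrow$. Because $E_k>\varepsilon_k$ and $-N_B'$ is decreasing, we have $n_{\rm ph}<n_\downarrow$. In this approximation the normal fluid is therefore polarized opposite to the condensate at every $T>0$, and the cubic term is always present.

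For $k_BT\gg Un_c$ we may use $-N_B'(E)=k_BT/E^2$ in the difference, which gives $n_\downarrow-n_{\rm ph}=(4mk_BT/3\hbar^2)\sqrt{an_c/\pi}$. For $k_BT\ll Un_c$ the density $n_{\rm ph}$ is negligible, and Eq. (20) becomes independent of the scattering length:

$$\Gamma_k\Gamma_k^{\rm sh}\simeq\frac{\zeta(3/2)\,k_BT}{16\,m\,n^2}\left(\frac{mk_BT}{2\pi\hbar^2}\right)^{3/2}k^5.\tag{22}$$

*Discussion and conclusion.*—We have found that momentum conservation changes the leading spin-wave damping of a Bose ferromagnet from quartic to cubic, and have determined its amplitude in both ordered phases. The reduction to Eqs. (13)–(15) rests on the power counting of fluctuating hydrodynamics and is not a mathematical theorem about the many-body Hamiltonian. The asymptotics of those equations involves no further approximation. The derivation for $\lambda=1$ does not use Bose statistics, and applies to any Galilean-invariant isotropic ferromagnetic fluid.

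For an order-of-magnitude estimate we take the $^{87}$Rb example of Ref. [14]. It has $n=10^{16}\,{\rm cm}^{-3}$, polarization 1/2 and $k=1\,\mu{\rm m}^{-1}$, and the quartic rate reported there is $1.4\,{\rm s}^{-1}$. We treat this gas as a normal ferromagnet at $T\approx7\,\mu$K, with $D=\hbar/2m$ and $a=5.3$ nm. The classical viscosity is $\eta=5\sqrt{\pi mk_BT}/(128\pi a^2)\approx3\times10^{-12}$ Pa s, and Eq. (12) gives about $2\,{\rm s}^{-1}$. The cubic term is thus already comparable to the quartic one, and dominates at longer wavelengths.

For $\lambda=1$ the coefficient in Eq. (18) is only $0.148$. The viscosity then varies weakly, and Eq. (12) is the appropriate form for experiments. In a dilute superfluid $\lambda$ is small, and the asymptotic regime sets in at much longer wavelengths. Dipolar forces, spin-dependent scattering lengths and the trap will limit the range of the cubic law. Their inclusion, and the corresponding viscous drag on a skyrmion, are natural next steps.

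*Appendix A: Energy conservation.*—Let $\mathbf w=\mathbf v_n-\mathbf v_s$, $\mathbf g_0=\rho_n\mathbf w$ and $\mathbf j_0=-\rho_s\mathbf w$. Galilean invariance gives the energy density $e=\rho v_s^2/2+\mathbf g_0\cdot\mathbf v_s+e_0$, with

$$de_0=T\,ds+\mu\,d\rho+h\,dM+\mathbf w\cdot d\mathbf g_0+J\,\partial_i\Omega\cdot d\,\partial_i\Omega.$$

The pressure is $\mathcal P=-e_0+Ts+\mu\rho+hM+\mathbf w\cdot\mathbf g_0$. With $H=\partial_i(J\partial_i\Omega)$ we have, up to a divergence,

$$\partial_te=T\partial_ts+(\mu+v_s^2/2-\mathbf v_n\cdot\mathbf v_s)\partial_t\rho+h\,\partial_tM+\mathbf v_n\cdot\partial_t\mathbf g+\mathbf j_0\cdot\partial_t\mathbf v_s-H\cdot\partial_t\Omega.$$

We insert Eqs. (1)–(4) and integrate by parts. The terms in $\nabla T$ and $\nabla\mu$ cancel. The purely kinetic terms add up to $j_{0i}v_{nl}(\partial_lv_{si}-\partial_iv_{sl})=\kappa j_{0i}v_{nl}f_{li}$. With $\dot\Omega=(\partial_t+\mathbf v_n\cdot\nabla)\Omega$, the remainder is

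$$\delta\mathbf j\cdot\nabla h-\dot\Omega\cdot\tilde H,\qquad \delta\mathbf j=\mathbf j-M\mathbf v_n-\kappa\mathbf j_0,\qquad \tilde H=H+\kappa\,\Omega\times(\mathbf j_0\cdot\nabla)\Omega.$$

Equation (2) gives $M\dot\Omega=\Omega\times\tilde H-(\delta\mathbf j\cdot\nabla)\Omega$, so the remainder equals $\delta j_i(\partial_ih+\tilde H\cdot\partial_i\Omega/M)$. At lowest order in gradients, Galilean invariance allows only $\delta\mathbf j\propto\mathbf w$. The remainder is then a divergence for all flows only if $\delta\mathbf j=0$, which is Eq. (5).

*Appendix B: Proof of Eqs. (17)–(19).*—We set $\Lambda=\eta_0=1$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of wave number. All operators act on functions odd in $p_y$, a space that contains $\sigma$ and is preserved by $L$ and by $A=2iDp_x$.

**(i) Monotonicity.** Reflection of $p_x$ shows that Eq. (15) is real. The Hermitian part of $(L+kA)^{-1}$ is

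$$R=\left[(L+kA)^{-1}\right]^\dagger L\,(L+kA)^{-1}=(L+k^2A^\dagger L^{-1}A)^{-1}.$$

Thus $\eta(k)=1+4k_BT\,\mathcal E(k)$, where

$$\mathcal E(k)=\langle\sigma,R\sigma\rangle=\max_{\phi\ {\rm real}}\left\{2\langle\sigma,\phi\rangle-\langle\phi,L\phi\rangle-k^2\langle A\phi,L^{-1}A\phi\rangle\right\}.\tag{B1}$$

The form of $R$ shows that $\eta(k)$ is nonincreasing and $k^2\eta(k)$ is nondecreasing. In particular, $\eta(k)\asymp\eta(2k)$.

**(ii) The collision operator.** Define

$$\frac1{\tau(p)}=\int_1^\infty\frac{dx}{x^2\,\eta(\min\{px,1\})}.$$

Then $\tau$ is nonincreasing, $1\le\tau\le\eta$, and $\tau(p)\asymp\tau(2p)$. We claim that $L\asymp p^3/\tau(p)$. The quadratic form of $L$ is

$$\langle\phi,L\phi\rangle=2\gamma\int_{\mathbf p}|\phi|^2+\frac12\int_{\mathbf p}\int_{\mathbf p'}\frac{W}{p^2p'^2}\,|\phi-\phi'|^2.$$

Its kernel is $\lesssim\sin^2\chi/[\eta(q)q^4]$ everywhere. For $p'>2p$ it is $\asymp\sin^2\chi/[\eta(p')p'^4]$, since there $q\asymp p'$ and $p'^2-p^2\le3q^2$.

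For the upper bound, $|\phi-\phi'|^2\le2|\phi|^2+2|\phi'|^2$ gives $L\le4\Gamma_p$. The region $p'<2p$ contributes $\lesssim p^3/\eta(p)$ to $\Gamma_p$, because $\eta(q)\gtrsim\eta(p)$ there and $\int_{\mathbf p'}\sin^2\chi/q^4\le1/(16p)$. The rest contributes $\lesssim p^3/\tau(p)$.

For the lower bound, keep only $p'>2p$ and pair each $\mathbf p'$ with its image under $p_y'\to-p_y'$. Since $\phi$ is odd, we can use $|\phi-\phi'|^2+|\phi+\phi'|^2\ge2|\phi|^2$. The smaller of the two values of $\sin^2\chi$ has an angular average bounded away from zero. Together with the $\gamma$ term, this proves the claim.

Operator inequalities reverse under inversion, so $R\asymp(p^3/\tau+k^2p_x^2\tau/p^3)^{-1}$. The angular integration gives

$$\mathcal E(k)\asymp\int_0^1\frac{dp}p\,\frac{\tau(p)}{1+k^2\tau(p)^2/p^4}.\tag{B2}$$

**(iii) Growth.** Define $p_*$ by $p_*^2=k\tau(p_*)$, and let $u=\ln(1/k)$ and $u_*=\ln(1/p_*)\le u/2$. The region $p<p_*$ contributes $\lesssim\tau(p_*)$ to Eq. (B2). Hence

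$$\eta(k)\asymp Y(u_*),\qquad Y(u)\equiv1+\int_0^u\tau(e^{-u'})\,du'.\tag{B3}$$

Since $\tau\le\eta$, we have $Y'(u)\lesssim Y(u/2)$, and so $Y(u)\lesssim uY(u/2)$. Iterating $\log_2u$ times gives

$$\ln Y(u)\le\frac{\ln^2u}{2\ln2}+O(\ln u).$$

It follows that $u_*=u/2-O(\ln^2u)$. Splitting the integral for $1/\tau$ at $x=\eta(p)$ also gives $\tau(p)\ge\frac12\eta\big(p\,\eta(p)\big)$. Combining these facts,

$$Y(u/2-\delta)\lesssim Y'(u)\lesssim Y(u/2),\qquad\delta=O(\ln^2u).\tag{B4}$$

For any fixed $0<\beta<1/2$, integrating the lower bound gives $Y(u)\gtrsim uY(\beta u)$. Iteration yields $\ln Y\ge\ln^2u/[2\ln(1/\beta)]-O(\ln u)$. Letting $\beta\to1/2$ and using Eq. (B3) proves Eq. (19).

**(iv) Slow variation.** We first show that $Y(u)\gtrsim\sqrt u\,Y(u/2)$. If $Y(u/2)\le\sqrt u\,Y(u/4)$, this follows from the case $\beta=1/4$ above. Otherwise, the upper bound in Eq. (B4) gives $Y'\lesssim Y(u/2)/\sqrt u$ below $u/2$. Then $Y\ge Y(u/2)/2$ on an interval of length $\asymp\sqrt u$ ending at $u/2$. As $\delta\ll\sqrt u$, integrating the lower bound gives the assertion.

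Thus $Y'/Y\lesssim u^{-1/2}$. With Eq. (B3) and $0\le du_*/du\le1/2$, this implies

$$\tau(p_*)=o\big(\mathcal E(k)\big),\qquad \eta(p)/\eta(p')\le C_\epsilon\,(p'/p)^\epsilon\quad(p<p'),\tag{B5}$$

for every $\epsilon>0$. In particular, $\tau\asymp\eta$.

Now let $\phi$ maximize Eq. (B1) at $k$, so that $\langle\sigma,\phi\rangle=\langle\phi,R^{-1}\phi\rangle=\mathcal E$. Fix a large number $Z$, and let $\xi(p)$ rise linearly in $\ln p$ from zero at $Zp_*$ to one at $Z^2p_*$. We use $\xi\phi$ as a trial function at $2k$ and estimate the three terms of Eq. (B1).

- The Cauchy-Schwarz inequality gives $|\langle(1-\xi)\sigma,\phi\rangle|^2\lesssim\mathcal E\,\tau(p_*)\ln Z=o(\mathcal E^2)$.
- For $p<p'$, write $\xi\phi-\xi'\phi'=\xi'(\phi-\phi')+(\xi-\xi')\phi$, where $|\xi-\xi'|\le\ln(p'/p)/\ln Z$. The triangle inequality and Eq. (B5) give $\langle\xi\phi,L\xi\phi\rangle\le[1+O(1/\ln Z)]\,\mathcal E$.
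- The last term is $\lesssim Z^{-4}\mathcal E$, because $k\tau/p^2\le Z^{-2}$ wherever $\xi\neq0$.

Taking $k\to0$ and then $Z\to\infty$ shows that $\eta(2k)/\eta(k)\to1$. By monotonicity, the same holds with any fixed factor in place of 2.

**(v) Amplitudes.** We rescale $\mathbf p'$ by $p$ in Eq. (14). Slow variation, the divergence of $\eta$, and Eq. (B5) allow us to take $p\to0$ by dominated convergence. This proves Eq. (17). With Eq. (16) it also shows that $L\psi=[1+o(1)]\sigma$ as $p\to0$, where

$$\psi=\frac{8\,\eta(p)\,\sigma}{\lambda^2k_BT\,[1-8/(3\pi^2)]\,p^3}.$$

Let the subscripts $>$ and $<$ denote restriction to $p>p_*$ and $p<p_*$. The kernel bounds of step (ii) and Eq. (B5) give $\sigma-(L+kA)\psi_>=\sigma_<+\varrho$, with

$$|\varrho|\lesssim p^2\left[o(1)\,\mathbf 1_{p>p_*}+\min(p/p_*,\,p_*/p)\right].$$

By the bound on $R$ and Eq. (B5), both $\langle\sigma_<,R\sigma_<\rangle$ and $\langle\varrho,L^{-1}\varrho\rangle\ge\langle\varrho,R\varrho\rangle$ are $o(\mathcal E)$. The first expression for $R$ in step (i) then gives

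$$\mathcal E\simeq\langle\psi_>,L\psi_>\rangle\simeq\langle\psi_>,\sigma\rangle.$$

The angular average of $\sigma^2/p^4$ is $1/15$, which yields Eq. (18) with lower limit $p_*$. Moving this limit to $\sqrt k$ changes the integral by a relative amount $O(u^{-1/2}\ln^2u)$. This completes the proof.
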